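# Counting lifts of closed horocycles with Selberg's error term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the lifts of an arbitrary closed horocycle in an arbitrary finite-volume locally symmetric space of noncompact type, with an explicit power-saving error term. For every lattice in a split simple group of rank at least two, the error is the main term raised to the power $d/(d+1)$, up to logarithms, where $d$ is the dimension of the space. This is the exponent of Selberg and Lax–Phillips in rank one. We also prove mean-square and almost-everywhere bounds, and we determine the exact mean-square exponent for $\mathrm{SL}_N(\mathbb Z)$.

## 1. Introduction

Let $G$ be a connected semisimple Lie group with trivial centre and no compact factors. Let $X=G/K$ be its symmetric space, with any invariant metric, of dimension $d$ and rank $r$. Let $\Gamma<G$ be a lattice. We replace $\mathrm{SL}_N(\mathbb R)$ and its lattices by their adjoint images without comment.

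A *horocycle* is an orbit $\mathcal H=Uo$, where $o\in X$ and $U$ is the unipotent radical of a parabolic subgroup $P$. It is *maximal* if $P$ is minimal. We allow $P=G$, in which case $\mathcal H$ is a point. Put
$$\mathcal N(R,x)=\#\{\gamma\mathcal H:\ \gamma\in\Gamma,\ \operatorname{dist}(x,\gamma\mathcal H)\le R\}.$$
We call $\mathcal H$ *closed* if this number is always finite. By Lemma 4, this holds exactly when $\Gamma_U=\Gamma\cap U$ is cocompact in $U$.

### Previous results

Eskin and McMullen [EM] found the asymptotics of $\mathcal N$ in rank one; see Horesh and Nevo [HN] for an effective version. In higher rank, the best results I know are the following.

* Mohammadi and Salehi Golsefidy [MS] found the asymptotics for maximal horocycles.
* Dabbs, Kelly and Li [DKL] obtained an unspecified power saving for maximal horocycles and $\Gamma=\mathrm{SL}_N(\mathbb Z)$. Shi [Sh] extended their equidistribution theorem to other groups, again with an unspecified rate.
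* Zhang [Z, Theorem 4.6] treated non-maximal horocycles, without an error term. There $\Gamma$ is commensurable with $\mathrm{SL}_N(\mathbb Z)$, $U$ is standard, and $\mathcal H$ passes through the identity coset. That paper leaves general closed horocycles and effective estimates untreated.

Druţu and Peyerimhoff [DP] give error terms for the related count of codimension-one horospheres.

When $\mathcal H$ is a point, we have the lattice point problem for geodesic balls. In rank one the exponent $d/(d+1)$, apart from small eigenvalues, is due to Selberg, Günther [Gü] and Lax–Phillips [LP]. In general, Gorodnik and Nevo [GN] obtain the exponent $1-\kappa/(d+1)+\varepsilon$, where $\kappa\le\frac12$ measures the spectral gap. For $\mathrm{SL}_3(\mathbb Z)$ this is $23/24+\varepsilon$. Strong bounds for a different family of sets, the Frobenius norm balls in $\mathrm{SL}_N(\mathbb Z)$, are proved in [BL] and [CDK].

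### New results

Let $\rho$ be the half-sum of the positive roots with multiplicity, and put $h=2|\rho|$. Let $\Sigma_0\subset\mathfrak a_{\mathbb C}$ be the spherical spectrum of $L^2_0(\Gamma\backslash X)$, the functions of mean zero (see §2.3). Tempered parameters are imaginary. Define
$$\theta=\sup_{\lambda\in\Sigma_0}|\rho+\operatorname{Re}\lambda|.$$
With $\Gamma_{\mathcal H}$ the stabiliser of $\mathcal H$ in $\Gamma$, put
$$\mathcal M(R)=\frac{\operatorname{vol}\big(\Gamma_{\mathcal H}\backslash\{x:\operatorname{dist}(x,\mathcal H)\le R\}\big)}{\operatorname{vol}(\Gamma\backslash X)},\qquad E_R(x)=\mathcal N(R,x)-\mathcal M(R).$$
Formula (2) below gives $\mathcal M(R)\sim cR^{(r-1)/2}e^{hR}$ with an explicit $c>0$.

**Theorem 1.** *For every lattice $\Gamma$ we have $\theta<h$. For every closed horocycle there is a constant $C$ such that the following hold for $R\ge1$.*

(a) *For every $\varepsilon>0$, uniformly for $x$ in compact sets,*
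$$E_R(x)\ll_\varepsilon R^Ce^{\frac d{d+1}hR}+e^{(\theta+\varepsilon)R}.$$

(b) $\|E_R\|_{L^2(\Gamma\backslash X)}\ll R^Ce^{\theta R}$.

(c) *For almost every $x$, $E_R(x)\ll_x R^Ce^{\theta R}$.*

**Corollary 2.** *Let $G$ be simple and split over $\mathbb R$, of rank at least two. For every lattice, every closed horocycle and every $x$,*
$$\mathcal N(R,x)=\mathcal M(R)+O\big(R^C\mathcal M(R)^{d/(d+1)}\big).$$
*For $\mathrm{SL}_N(\mathbb R)$, $N\ge3$, the exponent is $1-\frac2{N(N+1)}$.*

For $\mathrm{SL}_N$ we use the trace form, as in [Z], so that $h^2=N(N^2-1)/3$.

**Theorem 3.** *Let $\Gamma$ have finite index in $\mathrm{SL}_N(\mathbb Z)$, $N\ge3$. The exponent in Theorem 1(b) is exact for every closed horocycle:*
$$\lim_{R\to\infty}\frac{\log\|E_R\|_2}R=\theta=\Big(\frac{N(N^2-1)}3-\Big\lfloor\frac{N^2}2\Big\rfloor+\frac12\Big\lfloor\frac N2\Big\rfloor\Big)^{1/2}.$$

Thus in both $\mathrm{SL}_3(\mathbb Z)$ examples of [Z], the error is at most $\mathcal M^{5/6+o(1)}$ at every point and at most $\mathcal M^{3/4+o(1)}$ at almost every point. Its $L^2$ norm is exactly $\mathcal M^{3/4+o(1)}$. I do not claim that the pointwise exponent is optimal, and I claim no improvement in rank one.

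### Method

Summation over $\Gamma_U\backslash\Gamma$, read through the Abel transform, turns Weyl-invariant Euclidean convolutions into spectral multipliers. We use this twice.

First, Euclidean translations satisfy a linear recurrence with Weyl-invariant coefficients. This gives (b), with no need to continue Eisenstein series.

Second, up to a smooth remainder, the Abel transform of a ball is a wave emitted from a bounded set. The automorphic wave propagator is bounded at high frequency, even on the non-tempered spectrum. This gives (a).

The point of view comes from the wave equation method of [LP] and the multitemporal wave equation of Semenov-Tian-Shansky [ST]. Part (c) uses Schmidt's dyadic argument [Sc]. For recent almost-everywhere results in related problems, see [CD], [CDK] and [V].

Constants may depend on $G,\Gamma,\mathcal H$, and $C$ may change from line to line.

## 2. Preliminaries

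### 2.1 Geometry

Let $K$ be the stabiliser of $o\in\mathcal H$. Write $P=UL$ with $L$ stable under the Cartan involution. Choose an Iwasawa decomposition $G=N_0AK$ with $A\subset L$ and $N_0=UN_L$, where $N_L=N_0\cap L$. Put $K_L=K\cap L$.

Identify $\mathfrak a$ with its dual by the metric. Let $W\supset W_L$ be the Weyl groups of $G$ and $L$, with closed positive chambers $\mathfrak a^+\subset\mathfrak a_L^+$. Write $\rho=\rho_L+\rho_U$ and put
$$\rho'=\rho_L-\rho_U.$$
If $w_L$ is the longest element of $W_L$, then $\rho'=-w_L\rho\in W\rho$. Define $H:X\to\mathfrak a$ by $H(ne^Zo)=Z$ for $n\in N_0$. The function $\langle\rho_U,H\rangle$ is $K_L$-invariant.

The totally geodesic subspace $Y=Lo$ is the product of a Euclidean space and a symmetric space of noncompact type. Let $B_R$ be its closed ball of radius $R$ about $o$. We call $K_L$-invariant functions on $Y$ *radial*.

Define $\pi:X\to Y$ by $\pi(uy)=y$. Identify $X$ with $N_0A$, carrying a left-invariant metric in which $\mathfrak a$ and the root spaces are mutually orthogonal. Then $\pi$ is a homomorphism whose differential is an orthogonal projection. Hence
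$$\operatorname{dist}(x,\mathcal H)=\operatorname{dist}(\pi x,o),\qquad dx=e^{-2\langle\rho_U,H(y)\rangle}\,du\,dy,$$
where $du$ is the Riemannian measure of $Uo$.

The stabiliser of $\mathcal H$ in $G$ is $K_LU$, by the argument of [Z, Lemma 4.1]. Indeed, it suffices to consider $k\in K$ stabilising $\mathcal H$, and then $kUk^{-1}\subset KU$. Choose a vector $v$, in a representation of $G$, whose stabiliser has identity component $U$. The unipotent orbit $kUk^{-1}v$ is bounded, so it is a point. Thus $k$ normalises $U$ and lies in $P$.

**Lemma 4.** *$\mathcal H$ is closed if and only if $\Gamma_U$ is cocompact in $U$. In that case, for fixed $R$, the number of $\gamma\in\Gamma_U\backslash\Gamma$ with $\pi(\gamma x)\in B_R$ is bounded uniformly in $x$.*

*Proof.* If $\Gamma_U$ is cocompact, then $\pi^{-1}B_R=\Gamma_U\Omega$ with $\Omega$ compact. The number in question is at most $\#\{\gamma:\gamma\Omega\cap\Omega\neq\emptyset\}$.

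Conversely, suppose $\mathcal H$ is closed. Then $\Gamma K_LU$ is a locally finite union of cosets of $K_LU$. By Ratner's theorem [Ra], $\overline{\Gamma U}=\Gamma U'$ for a closed connected group $U'\supset U$ in which $\Gamma\cap U'$ is a lattice. Connectedness gives $U'\subset K_LU$. Lattices in connected amenable Lie groups are cocompact, so $\Gamma_{\mathcal H}$ is cocompact in $K_LU$.

Passing to finite index and to factors, we may assume that $\Gamma$ is irreducible and $U\ne1$. If $G$ is simple, then $K_L$ acts faithfully on $U$, and Auslander's Bieberbach theorem [A] says that $\Gamma_U$ is cocompact in $U$.

Otherwise $\Gamma$ is arithmetic by Margulis's theorem. Up to finite index, it is the image of a neat group of integer matrices in a compact extension of $G$. Matrices lying over $\Gamma_{\mathcal H}$ have all eigenvalues of modulus one. By Kronecker's theorem and neatness they are unipotent, so their images lie in $U$. ∎

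From now on $\mathcal H$ is closed, and $m=[\Gamma_{\mathcal H}:\Gamma_U]<\infty$. For a compactly supported radial function $\psi$, put
$$\Theta\psi(x)=\sum_{\gamma\in\Gamma_U\backslash\Gamma}e^{\langle\rho_U,H(\gamma x)\rangle}\psi(\pi\gamma x).$$
Let $\psi_R=e^{-\langle\rho_U,H\rangle}1_{B_R}$. Then $\Theta\psi_R=m\mathcal N(R,\cdot)$, and unfolding shows that $\mathcal M(R)$ is the mean of $\mathcal N(R,\cdot)$. So, with $\Pi$ the orthogonal projection onto $L^2_0(\Gamma\backslash X)$,
$$E_R=m^{-1}\Pi\Theta\psi_R.$$
Lemma 4, Cauchy–Schwarz and unfolding also give
$$\|\Theta\psi\|_2\ll_b\|\psi\|_{L^2(Y)}\qquad\text{if }\operatorname{supp}\psi\subset B_b.\tag1$$

In polar coordinates the measure on $Y$ is $v_L\prod_\alpha\sinh^{m_\alpha}\langle\alpha,Z\rangle\,dZ$. Here $\alpha$ runs over the positive roots of $L$, and $v_L$ is a constant. Therefore
$$\mathcal M(R)=\frac{v_L\operatorname{vol}(\Gamma_U\backslash U)}{m\operatorname{vol}(\Gamma\backslash X)}\int_{Z\in\mathfrak a_L^+,\ |Z|\le R}e^{-2\langle\rho_U,Z\rangle}\prod_\alpha\sinh^{m_\alpha}\langle\alpha,Z\rangle\,dZ.\tag2$$
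The integrand is at most $e^{2\langle\rho',Z\rangle}$, so
$$\mathcal M'(R)\ll R^{r-1}e^{hR}.\tag3$$
Since $\rho'$ is interior to $\mathfrak a_L^+$, Laplace's method shows that the integral in (2) is asymptotic to
$$2^{-\dim N_L}h^{-1}(2\pi R/h)^{(r-1)/2}e^{hR}.$$

*Remark.* The resulting constant differs from the one printed in the arXiv version of [Z]. For the standard horocycle of $\mathrm{SL}_2(\mathbb Z)$, we have $v_L=m=1$, $\operatorname{vol}(\Gamma_U\backslash U)=2^{-1/2}$ and $\operatorname{vol}(\Gamma\backslash X)=\pi/6$. So (2) gives $\frac3\pi e^{\sqrt2R}$, which is the classical count of primitive vectors up to sign. Corollary 4.8 of [Z] gives $\frac{2\sqrt2}\pi e^{\sqrt2R}$.

### 2.2 The Abel transform

For a compactly supported distribution $F$ on $\mathfrak a$, put $\widehat F(\lambda)=\int F(Z)e^{\langle\lambda,Z\rangle}dZ$. Let $\mathscr FF(\xi)=\widehat F(-i\xi)$ be the usual Fourier transform. All Laplacians are nonnegative.

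The Abel transform $\mathcal A\psi$ of a radial function $\psi$ is the density of the push-forward of $e^{\langle\rho_L,H\rangle}\psi\,dy$ under $H$. Thus
$$\widehat{\mathcal A\psi}(\lambda)=\int_Y\psi\,\varphi^L_\lambda\,dy,\qquad\varphi_\lambda^L(y)=\int_{K_L}e^{\langle\lambda+\rho_L,H(ky)\rangle}dk.$$
We use the following standard facts ([GV], [He, Ch. IV]).

* **Paley–Wiener.** $\mathcal A$ is a bijection from $C_c^\infty(Y)^{K_L}$ to $C_c^\infty(\mathfrak a)^{W_L}$. Both it and its inverse preserve the property of being supported in the ball of radius $R$. It intertwines $\Delta_Y-|\rho_L|^2$ with $\Delta_{\mathfrak a}$.
* **Inversion and Plancherel.** With suitably normalised $d\nu=|\mathbf c_L(i\xi)|^{-2}d\xi$,
$$\psi=\int\widehat{\mathcal A\psi}(i\xi)\,\varphi^L_{-i\xi}\,d\nu,\qquad\|\psi\|_2^2=\int|\widehat{\mathcal A\psi}(i\xi)|^2d\nu.$$
* **Plancherel density.** With the product taken over the positive indivisible roots of $L$,
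$$|\mathbf c_L(i\xi)|^{-2}\asymp\prod_\alpha\langle\alpha,\xi\rangle^2(1+|\langle\alpha,\xi\rangle|)^{m_\alpha+m_{2\alpha}-2}.$$
* **Kostant convexity.** $H(K_Le^Zo)$ is the convex hull of $W_LZ$.

Throughout, $F_R=\mathcal A\psi_R$.

### 2.3 The spectrum, and the deduction of Corollary 2

Right convolutions by functions $k\in C_c^\infty(K\backslash G/K)$ are commuting normal operators on $L^2(\Gamma\backslash X)$. Their joint spectral measure lives on the $W$-orbits of those $\lambda\in\mathfrak a_{\mathbb C}$ for which $\varphi^G_\lambda$ is positive definite. Such $\lambda$ satisfy $|\operatorname{Re}\lambda|\le|\rho|$.

Write $b(\boldsymbol\lambda)$ for the operator attached to a $W$-invariant function $b$. Convolution by $k$ corresponds to $b(\lambda)=\int k\varphi^G_\lambda$. Also
$$\mathcal L:=\Delta_X-|\rho|^2=-\langle\boldsymbol\lambda,\boldsymbol\lambda\rangle,$$
where the form is extended bilinearly. The $W$-invariant set $\Sigma_0$ is the support of the spectral measure on $L^2_0$.

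We quote two results. First, for every lattice the spectrum of $\Delta_X$ on $L^2_0$ is bounded away from zero [B, Lemma 3].

Second, let $G$ be simple of rank at least two. Let $\eta$ be half the sum of a strongly orthogonal set of positive non-multipliable roots. Oh [O, Theorem 1.1] proves that every nonconstant positive definite spherical function is $O_\varepsilon(e^{-(1-\varepsilon)\langle\eta,Z\rangle})$ at $e^Z$, for $Z\in\mathfrak a^+$. If $\operatorname{Re}\lambda$ is dominant, then $\lambda-\rho$ is a leading exponent of $\varphi_\lambda^G$. So $\langle\operatorname{Re}\lambda,Z\rangle\le\langle\rho-\eta,Z\rangle$ on $\mathfrak a^+$ (see [K, Ch. VIII]). Taking $Z=\rho+\operatorname{Re}\lambda$ and applying Cauchy–Schwarz gives
$$|\rho+\operatorname{Re}\lambda|\le|2\rho-\eta|.\tag4$$
Within a $W$-orbit the left side is largest at the dominant point, so (4) holds on the whole orbit.

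*Proof that $\theta<h$.* Otherwise there are $\lambda_j\in\Sigma_0$ with $\operatorname{Re}\lambda_j\to\rho$. On a rank-one factor of $G$, the component of $\lambda_j$ is real or imaginary, so it is eventually real. On a higher-rank factor, Oh's bound forces it to be eventually the parameter of the trivial representation. Hence $\lambda_j\to\rho$, contradicting the gap for $\Delta_X$. ∎

*Proof of Corollary 2 from Theorem 1.* It suffices to show that $\theta<hd/(d+1)$. Normalise the highest root by $|\tilde\alpha|^2=2$, and let $h^\vee$ be the dual Coxeter number. Then $\langle\rho,\tilde\alpha\rangle=h^\vee-1$ and $\dim G=2d-r$. The Freudenthal–de Vries formula gives $|\rho|^2=h^\vee\dim G/12$. By (4) with $\eta=\tilde\alpha/2$,
$$\frac{\theta^2}{h^2}\le1-\frac{6-15/(2h^\vee)}{2d-r}.$$
So we need
$$6-\frac{15}{2h^\vee}>\frac{(2d+1)(2d-r)}{(d+1)^2}.$$
If $h^\vee\ge4$, the left side exceeds $4$ and the right side is less than $4$. The remaining types are $A_2$ and $C_2$. There the left side is $7/2$, and the right side is $88/36$ and $130/49$ respectively. ∎

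For $\mathrm{SL}_N$ we may instead use the roots $e_j-e_{N+1-j}$, $j\le N/2$. This gives
$$\theta\le|2\rho-\eta_N|,\qquad\eta_N=\tfrac12(1,\dots,1,[0],-1,\dots,-1),\tag5$$
where the zero is present only for odd $N$. Expanding the square shows that $|2\rho-\eta_N|$ is the number in Theorem 3.

## 3. A weighted $L^2$ inequality

For a positive weight $w$ on $\mathfrak a$, put $\|F\|_w^2=\int|\mathscr FF|^2w\,d\xi$. Call $w$ *moderate* if $w(\xi+\xi')\ll(1+|\xi'|)^Cw(\xi)$.

For moderate $w$, Minkowski's inequality shows that multiplication by $\chi\in C_c^\infty(\mathfrak a)$ has norm $\ll\int|\mathscr F\chi|(1+|\xi|)^Cd\xi$. This bound is uniform over translates of $\chi$ and over the dilates $\chi(\cdot/R)$, $R\ge1$.

Fix the following smooth cutoffs, with values in $[0,1]$.

* A partition of unity $\chi(\cdot-Z_0)$, where $Z_0$ runs over a lattice in $\mathfrak a$ and $\chi$ is supported in the unit ball.
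* A function $\chi_1$ equal to $1$ on $|Z|\le2$ and supported in $|Z|\le3$.
* A function $\chi_0$ equal to $1$ on $|Z|\le6$ and supported in $|Z|\le7$.

Our main weight is the following product over the positive indivisible roots of $L$:
$$\beta(\xi)=\prod_\alpha(1+|\langle\alpha,\xi\rangle|)^{m_\alpha+m_{2\alpha}}.$$
It is moderate and $W_L$-invariant, and it dominates the Plancherel density.

**Lemma 5.** *If $\psi\in L^2(Y)$ is radial and supported in $B_R$, $R\ge1$, then $\|\mathcal A\psi\|_\beta\ll R^C\|\psi\|_2$.*

*Proof.* If a distribution $F$ is supported in $|Z|\le R$ and $e$ is a unit vector, then
$$F=\chi_1(\cdot/R)\int_0^{5R}(\partial_eF)(\cdot-te)\,dt.$$
Hence $\|F\|_w\ll R\|\partial_eF\|_w$ for every moderate $w$.

Take $w=\beta\prod_\alpha(1+\langle\alpha,\xi\rangle^2)^{-1}$ and $F=\mathcal A\psi$. Summing over subsets $I$ of the positive indivisible roots, we get
$$\|F\|_\beta^2=\sum_I\Big\|\prod_{\alpha\in I}\partial_\alpha F\Big\|_w^2\ll R^C\Big\|\prod_\alpha\partial_\alpha F\Big\|_w^2\ll R^C\|\psi\|_2^2.$$
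The last step is Plancherel's formula. ∎

Let $\mathcal D$ be the space of compactly supported $F$ with $\|F\|_\beta<\infty$. By Paley–Wiener, Plancherel and mollification, the $W_L$-average of $F\in\mathcal D$ equals $\mathcal A\psi$ for a unique compactly supported radial $\psi\in L^2(Y)$. Define
$$\mathcal EF=\Theta\psi.$$
In particular $E_R=m^{-1}\Pi\mathcal EF_R$. By (1),
$$\|\mathcal EF\|_2\ll_b\|F\|_\beta\qquad\text{if }\operatorname{supp}F\subset\{|Z|\le b\}.\tag6$$

**Lemma 6.** *Let $D$ be a $W$-invariant compactly supported distribution on $\mathfrak a$. If $F$ and $D*F$ lie in $\mathcal D$, then $\mathcal E(D*F)=\widehat D(\boldsymbol\lambda)\mathcal EF$.*

*Proof.* We may assume $F=\mathcal A\psi$. First let $D$ and $F$ be smooth. By Paley–Wiener for $G$, there is $k\in C_c^\infty(K\backslash G/K)$ with $\int k\varphi_\lambda^G=\widehat D(\lambda)$. Inversion on $Y$ gives
$$e^{\langle\rho_U,H(x)\rangle}\psi(\pi x)=\int\widehat F(i\xi)\int_{K_L}e^{\langle\rho-i\xi,H(k'x)\rangle}dk'\,d\nu(\xi).$$
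Right convolution by $k$ multiplies the inner integral by $\widehat D(i\xi)$. It also commutes with summation over $\Gamma_U\backslash\Gamma$. This proves the smooth case.

For general $D$ and smooth $F$, let $\phi_j$ be a smooth $W$-invariant approximate identity. The smooth case gives
$$\widehat\phi_j(\boldsymbol\lambda)\mathcal E(D*F)=(\widehat\phi_j\widehat D)(\boldsymbol\lambda)\mathcal EF.$$
Let $j\to\infty$ on each bounded part of the spectrum. Finally, for general $F$, mollify $F$, and use (6) and the fact that $\widehat D(\boldsymbol\lambda)$ is a closed operator. ∎

Put
$$\sigma(Z)=\sup_{\lambda\in\Sigma_0}\langle\operatorname{Re}\lambda,Z\rangle.$$
This function is convex, Lipschitz, positively homogeneous and $W$-invariant, and $0\le\sigma(Z)\le|\rho||Z|$. We also view it as a radial function on $Y$, by $\sigma(ke^Zo)=\sigma(Z)$.

**Lemma 7.** *If $F\in\mathcal D$ is supported in the unit ball about $Z_0$, then*
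$$\|\Pi\mathcal EF\|_2\ll(1+|Z_0|)^{|W|}e^{\sigma(Z_0)}\|F\|_\beta.$$

*Proof.* Let $\ell=\lfloor|Z_0|\rfloor+1$ and $z=Z_0/\ell$. Write $F=\delta_{\ell z}*F_0$, with $F_0$ supported in the unit ball.

The monic polynomial $\prod_{w\in W}(t-\delta_{wz})$ has coefficients in the convolution ring of finitely supported $W$-invariant measures. It vanishes at $t=\delta_z$. Dividing $t^\ell$ by it gives
$$\delta_{\ell z}=\sum_{0\le j<|W|}D_j*\delta_{jz},$$
with each $D_j$ invariant under $W$. By Lemma 6,
$$\Pi\mathcal EF=\sum_j\widehat D_j(\boldsymbol\lambda)\,\Pi\mathcal E(\delta_{jz}*F_0).$$
By (6), $\|\mathcal E(\delta_{jz}*F_0)\|_2\ll\|F\|_\beta$. It remains to bound $\widehat D_j$ on $\Sigma_0$.

Fix $\lambda\in\Sigma_0$, and list the numbers $e^{\langle\lambda,wz\rangle}$ as $t_1,\dots,t_{|W|}$. Then $\sum_j\widehat D_j(\lambda)t^j$ is the remainder of $t^\ell$ modulo $\prod(t-t_i)$. By Newton's formula, which is valid also for repeated nodes, this remainder is
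$$\sum_{0\le i<|W|}\mathsf h_{\ell-i}(t_1,\dots,t_{i+1})\,(t-t_1)\cdots(t-t_i).$$
Here $\mathsf h_n$ is the complete symmetric polynomial of degree $n$, and is zero for $n<0$. Since $|t_i|\le e^{\sigma(z)}$ and $1\le e^{\sigma(z)}\le e^{|\rho|}$, all coefficients are $O(\ell^{|W|}e^{\ell\sigma(z)})$. ∎

**Proposition 8.** *If $\psi\in L^2(Y)$ is radial and supported in $B_R$, $R\ge1$, then*
$$\|\Pi\Theta\psi\|_2\ll R^C\|e^\sigma\psi\|_{L^2(Y)}.$$

*Proof.* Split $\psi$ into the $O(R)$ pieces $\psi^{(j)}=\psi1_{j\le\sigma<j+1}$. By Kostant convexity, $\mathcal A\psi^{(j)}$ is supported where $|Z|\le R$ and $\sigma(Z)\le j+1$. Cut it into $O(R^r)$ pieces with the partition of unity. Lemmas 7 and 5 then give $\|\Pi\Theta\psi^{(j)}\|_2\ll R^Ce^j\|\psi^{(j)}\|_2$. Sum over $j$. ∎

*Proof of Theorem 1(b) and (c).* Since $\rho'\in W\rho$, we have $\sigma(Z)+\langle\rho',Z\rangle\le\theta|Z|$. Proposition 8 and polar coordinates now give (b). In the same way they give
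$$\|E_{R_2}-E_{R_1}\|_2^2\ll(R_2-R_1)R_2^Ce^{2\theta R_2}\qquad(1\le R_1\le R_2).$$

For an integer $j\ge1$, put
$$Q_j=|E_j|^2+\sum|E_{R_2}-E_{R_1}|^2.$$
The sum runs over the dyadic subintervals $[R_1,R_2]$ of $[j,j+1]$ of length $2^{-l}$, with $0\le l\le\lceil2hj\rceil$. Then $\int Q_j\ll j^Ce^{2\theta j}$. By Borel–Cantelli, $Q_j(x)\ll_xj^{C+2}e^{2\theta j}$ for almost every $x$.

Each point $R$ of the finest grid is reached from $j$ by $O(j)$ of these intervals. So Cauchy–Schwarz gives (c) on the grid. Between consecutive grid points, $\mathcal N$ is monotone and $\mathcal M$ changes by $O(j^C)$, by (3). This proves (c). ∎

## 4. Singularities of the Abel transform of a ball

The singularities of $F_R$ lie on the sphere $|Z|=R$ and point in the normal direction. We need a quantitative version in which each derivative costs only a power of $R$. In §§4–5 we take $R\ge20$.

Identify $Y$ with the group $S=N_LA$, so that $H:S\to\mathfrak a$ is a homomorphism. For $V\in\mathfrak s$, let $V^{(0)}$ and $V^{(1)}$ be the vector fields with flows $g\mapsto e^{tV}g$ and $g\mapsto ge^{tV}$. We call these *basic fields*. They have constant divergence, and they send $H$ to a constant. Put
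$$q(g)=\tfrac12\operatorname{dist}(o,go)^2.$$

**Lemma 9.**

(i) *Any fixed product of basic fields, applied to $q$, gives a function that is $O(1+q)$.*

(ii) *Let $v(t)\in\mathfrak s$, $0\le t\le1$, be the left-trivialised velocity of the geodesic from $e$ to $g$. Then $V^{(i)}q(g)=\langle V,v(i)\rangle$ for $i=0,1$. Moreover, for every $Z\in\mathfrak a$,*
$$|H(g)-Z|\ll|v(0)-Z|+|v(1)-Z|.$$

*Proof.* (i) We must bound the derivatives of $q(g_1gg_2)$ at $g_1=g_2=e$. It suffices to treat one simple factor of $G$. In its adjoint representation, $q(g)$ is a constant multiple of $\operatorname{tr}\log^2(g^Tg)$. So $q(g_1gg_2)$ is a constant multiple of
$$\operatorname{tr}\log^2(A_2^{-1}g^TA_1g),\qquad A_1=g_1^Tg_1,\quad A_2=(g_2g_2^T)^{-1}.$$

Let $A_1,A_2$ range over complex matrices within $1/2$ of the identity in operator norm. An eigenvalue of $A_2^{-1}g^TA_1g$ with eigenvector $u$ equals $(A_1gu,gu)/(A_2u,u)$, for the Hermitian inner product. Its argument is at most $\pi/3$ in absolute value, and the logarithm of its modulus is $O(1+\operatorname{dist}(o,go))$. The displayed trace is therefore holomorphic and $O(1+q(g))$ on a fixed complex neighbourhood. Cauchy's estimates prove (i).

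(ii) The formula for $V^{(i)}q$ is the first variation of energy. For $Z'\in\mathfrak a^+$, the geodesic equation of a left-invariant metric gives
$$\frac d{dt}\langle v,Z'\rangle=-\langle[Z',v],v\rangle=-\sum_\alpha\langle\alpha,Z'\rangle|v_\alpha|^2\le0,$$
where $v_\alpha$ are the root components of $v$. Hence $\langle H(g),Z'\rangle=\int_0^1\langle v(t),Z'\rangle\,dt$ lies between $\langle v(1),Z'\rangle$ and $\langle v(0),Z'\rangle$. Let $Z'$ run through a basis of $\mathfrak a$ contained in $\mathfrak a^+$. ∎

**Lemma 10.** *There is a constant $C_0$ with the following property. Let $\xi\ne0$ and $\omega=\xi/|\xi|$. Suppose $|Z_0-R\omega|\ge2$ and $|Z_0+R\omega|\ge2$. Then, for every $k$,*
$$\big|\mathscr F\big(\chi(\cdot-Z_0)F_R\big)(\xi)\big|\ll_kR^{C_k}e^{C_0R}|\xi|^{-k}.$$

*Proof.* The Fourier transform in question is
$$\int_{q\le R^2/2}\chi(H(g)-Z_0)\,e^{\langle\rho',H(g)\rangle}\,e^{-i|\xi|\langle\omega,H(g)\rangle}\,dg.\tag7$$
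We construct a vector field that is tangent to the boundary and differentiates $\langle\omega,H\rangle$ to $1$.

Regard $(V_0,V_1)\in\mathfrak s\oplus\mathfrak s$ as the tangent vector $V_0^{(0)}+V_1^{(1)}$ at $g$. The differentials of $q$ and $\langle\omega,H\rangle$ are then represented by
$$a=(v(0),v(1)),\qquad b=(\omega,\omega).$$
With $\ell=\operatorname{dist}(o,go)$ we have $|a|^2=2\ell^2$ and $|b|^2=2$. So their Gram determinant is
$$\mathsf G=|a|^2|b|^2-\langle a,b\rangle^2=\frac{|a-\ell b|^2\,|a+\ell b|^2}{4\ell^2}.$$

Suppose $g$ lies in the support of the integrand and $q(g)\ge R^2/2-2$. Then $R-\frac12\le\ell\le R$, so $|H(g)\mp\ell\omega|\ge\frac12$ for both signs. Lemma 9(ii) gives $|a\mp\ell b|\gg1$. Hence $\mathsf G\gg R^{-2}$ at such points.

Let $\tau$ be a fixed smooth function of $q-R^2/2$, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Near the support of the integrand define
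$$\mathcal V=\tau\,\frac{|a|^2b-\langle a,b\rangle a}{\mathsf G}+(1-\tau)\frac b2.$$
Then $\mathcal V\langle\omega,H\rangle=1$, and $\mathcal Vq=0$ near the boundary.

The components of $a$ are basic derivatives of $q$. So by Lemma 9(i), every basic derivative of order $j$ of the coefficients of $\mathcal V$ is $O_j(R^{C_j})$.

Integrate (7) by parts $k$ times along $\mathcal V$. There are no boundary terms. The result is $O_k\big(R^{C_k}|\xi|^{-k}e^{|\rho|R}\operatorname{vol}B_R\big)$. ∎

Call a family of functions $Q$ on $\mathfrak a$, depending on $R$, *negligible* if
$$|\mathscr FQ(\xi)|\ll_kR^{C_k}e^{C_0R}(1+|\xi|)^{-k}\quad\text{for all }k.$$
Here $C_0$ must be independent of $k$, and the bounds must be uniform in any auxiliary parameters. We write $\equiv$ for equality modulo negligible families. Negligibility is preserved by bounded Fourier multipliers, by multiplication by $\chi_0$, and by sums of $O(R^r)$ terms.

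Put $\Lambda=\sqrt{\Delta_{\mathfrak a}}$. The operator $\cos t\Lambda$ is convolution with a rotation-invariant distribution supported in $|Z|\le|t|$. Fix $\phi\in C_c^\infty(-1,1)$ of integral one, and define
$$JF=4\int\phi(t-R)\,\cos(t\Lambda)\big(\chi_0\cdot\cos(t\Lambda)F\big)\,dt.$$

**Lemma 11.** *$F_R-JF_R$ is negligible and supported in $|Z|\le R+8$.*

*Proof.* The support statement follows from finite propagation speed. For the rest, it suffices to prove $JF\equiv F$ for $F=\chi(\cdot-Z_0)F_R$. Note that $\|F\|_1\ll e^{C_0R}$.

Let $F_\pm$ be obtained from $F$ by the Fourier multipliers
$$p_\pm(\xi)=(1-\chi_1(\xi))\,\chi_1(Z_0\mp R\omega),\qquad\omega=\xi/|\xi|.$$
These multipliers have disjoint supports, and their derivatives of order $j$ are $O_j(R^j|\xi|^{-j})$. Lemma 10 gives $F\equiv F_++F_-$.

Let $|t-R|\le1$. As oscillatory integrals,
$$e^{\pm it\Lambda}F_+(Z)=(2\pi)^{-r}\iint e^{i\langle Z-Z',\xi\rangle\pm it|\xi|}\,p_+(\xi)F(Z')\,d\xi\,dZ'.$$
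The $\xi$-gradient of the phase is $Z-Z'\pm t\omega$, and $|Z'-t\omega|\le5$ on the support of the integrand. With the plus sign, the gradient has length at least $|Z|-5$. With the minus sign, it has length at least $2t-5-|Z|$.

The gradient is thus $\gg1+|Z|$ on the support of $1-\chi_0$ in the first case, and on the support of $\chi_0$ in the second. On these sets, $k$ integrations by parts in $\xi$ gain a factor $O_k\big(R^{C_k}|\xi|^{-k}(1+|Z|)^{-k}\big)$. It follows that every derivative of order $j$ of
$$(1-\chi_0)e^{it\Lambda}F_+\qquad\text{and}\qquad\chi_0e^{-it\Lambda}F_+$$
has $L^1$ norm $O_j(R^{C_j}\|F\|_1)$. So both functions are negligible.

Hence $\chi_0\cos(t\Lambda)F_+\equiv\frac12e^{it\Lambda}F_+$, and
$$JF_+\equiv F_++\int\phi(t-R)e^{2it\Lambda}F_+\,dt.$$
The multiplier $\int\phi(t-R)e^{2it|\xi|}dt$ decays rapidly, uniformly in $R$. So the last term is negligible. The same argument with the signs reversed gives $JF_-\equiv F_-$. ∎

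## 5. Proof of Theorem 1(a)

For $T\ge1$, let $\Pi_T$ be the spectral projection of $\mathcal L$ onto $[T^2,\infty)$. It annihilates constants.

**Proposition 12.** *There are constants $C,C_1$ such that, for every $k$,*
$$\|\Pi_TE_R\|_2\ll_kR^CT^{-1/2}e^{hR/2}+R^{C_k}T^{-2k}e^{C_1R}.$$

*Proof.* Put $Q=F_R-JF_R$. Lemma 6 gives $\mathcal L^k\mathcal EQ=\mathcal E\Delta_{\mathfrak a}^kQ$. By Lemma 11, the partition of unity and Lemma 7,
$$\|\Pi_T\mathcal EQ\|_2\le T^{-2k}\|\Pi\mathcal E\Delta_{\mathfrak a}^kQ\|_2\ll_kR^{C_k}T^{-2k}e^{(C_0+|\rho|)R}.$$

Lemma 6 also gives $\mathcal E\cos(t\Lambda)=\cos(t\sqrt{\mathcal L})\,\mathcal E$. On the range of $\Pi_T$, the operator $\cos(t\sqrt{\mathcal L})$ has norm at most one. Hence
$$\|\Pi_T\mathcal EJF_R\|_2\ll\sup_{|t-R|\le1}\big\|\Pi_T\mathcal E\big(\chi_0\cos(t\Lambda)F_R\big)\big\|_2.\tag8$$
The argument of $\mathcal E$ now has bounded support, so (6) applies.

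Write $\psi_R=\psi'+\psi''$, where
$$\psi'=e^{-\langle\rho_U,H\rangle}\,\phi_1\big(T(\operatorname{dist}(o,\cdot)-R)\big).$$
Here $\phi_1$ is a fixed smooth function, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. The gradient and Laplacian of $\operatorname{dist}(o,\cdot)$ are bounded outside $B_1$, as are those of $H$. So (3) gives
$$\|\psi''\|_2\ll R^CT^{-1/2}e^{hR/2},\qquad\|\psi'\|_2+\|\Delta_Y\psi'\|_2\ll R^CT^{3/2}e^{hR/2}.$$

By (6) and Lemma 5, the contribution of $\psi''$ to (8) is
$$\ll\|\mathcal A\psi''\|_\beta\ll R^CT^{-1/2}e^{hR/2}.$$
The weight $\beta(\xi)(1+|\xi|^2)^2$ is also moderate. So the contribution of $\psi'$ is at most
$$T^{-2}\big\|\mathcal E\Delta_{\mathfrak a}\big(\chi_0\cos(t\Lambda)\mathcal A\psi'\big)\big\|_2\ll T^{-2}\|(1+\Delta_{\mathfrak a})\mathcal A\psi'\|_\beta\ll R^CT^{-1/2}e^{hR/2}.$$
The last step applies Lemma 5 to $(1+\Delta_Y-|\rho_L|^2)\psi'$. ∎

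Now let $k_\delta\ge0$ be a smooth bi-$K$-invariant bump function of integral one, supported within distance $\delta<1$ of $o$, with $\|\Delta_X^jk_\delta\|_1\ll_j\delta^{-2j}$. Positive definite spherical functions are bounded by one. So convolution by $k_\delta$ has norm $O((1+\delta T)^{-d})$ on the range of $\Pi_T$.

The interior elliptic estimate on a ball of radius $1/T$ gives, uniformly for $x$ in compact sets,
$$|f(x)|\ll T^{d/2}\big(\|f\|_2+T^{-2d}\|\Delta_X^df\|_2\big).$$
In particular, $|f(x)|\ll T^{d/2}\|f\|_2$ if $\Pi_{2T}f=0$.

Put $T_0=e^{\varepsilon R/d}$ and decompose
$$E_R=(1-\Pi_{T_0})E_R+\sum_{T=2^jT_0,\ j\ge0}(\Pi_T-\Pi_{2T})E_R.$$
Apply Theorem 1(b) to the first term and Proposition 12 to the others:
$$|E_R*k_\delta(x)|\ll T_0^{d/2}R^Ce^{\theta R}+\sum_T\frac{T^{d/2}}{(1+\delta T)^d}\Big(R^CT^{-1/2}e^{hR/2}+R^{C_k}T^{-2k}e^{C_1R}\Big).$$
Since $C_1$ does not depend on $k$, we can choose $k$ large in terms of $\varepsilon$ to obtain
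$$|E_R*k_\delta(x)|\ll_\varepsilon e^{(\theta+\varepsilon)R}+R^C\delta^{-(d-1)/2}e^{hR/2}.$$

The triangle inequality gives
$$\big(\mathcal N(R-\delta,\cdot)*k_\delta\big)(x)\le\mathcal N(R,x)\le\big(\mathcal N(R+\delta,\cdot)*k_\delta\big)(x).$$
Together with (3), this yields
$$E_R(x)\ll_\varepsilon e^{(\theta+\varepsilon)R}+R^C\big(\delta e^{hR}+\delta^{-(d-1)/2}e^{hR/2}\big).$$
Take $\delta=e^{-hR/(d+1)}$. This proves Theorem 1(a), and with it Corollary 2. ∎

## 6. Proof of Theorem 3

By Theorem 1(b) and (5), it suffices to prove
$$\liminf_{R\to\infty}R^{-1}\log\|E_R\|_2\ge|2\rho-\eta_N|.\tag9$$
View $x\in X$ as a Euclidean norm on $\mathbb R^N$ of determinant one, with $|v|_{gx}=|g^{-1}v|_x$. We test the count against the Epstein zeta function:
$$\zeta(x,s)=\sum_{v\in\mathbb Z^N\setminus0}|v|_x^{-s},\qquad I_R(s)=\int_{\Gamma\backslash X}\mathcal N(R,x)\,\zeta(x,s)\,dx.$$
Since $\mathcal N(R,\cdot)$ is bounded and compactly supported, $I_R$ continues holomorphically to $s\neq N$.

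**Step 1: upper bounds.** Let $\mathsf L_x$ be the unimodular lattice $(\mathbb Z^N,|\cdot|_x)$, and put
$$f_s(v)=\int_1^\infty e^{-\pi t|v|^2}t^{s/2-1}dt.$$
The theta transformation formula gives
$$\pi^{-s/2}\Gamma(\tfrac s2)\,\zeta(x,s)=\sum_{v\in\mathsf L_x\setminus0}f_s(v)+\sum_{v\in\mathsf L_x^*\setminus0}f_{N-s}(v)-\frac2s-\frac2{N-s}.\tag{10}$$

Let $|s-N/2|\le\frac14$. Then $f_s(v)\ll|v|^{-\operatorname{Re}s}e^{-|v|^2}$ and $\int f_s=2/(N-s)$. By Siegel's mean value formula, (10) has mean zero.

The support of $\mathcal N(R,\cdot)$ lies within distance $R+O(1)$ of a fixed point of $\Gamma\backslash X$. On it, all nonzero vectors of $\mathsf L_x$ and $\mathsf L_x^*$ have length at least $e^{-cR}$, for any large enough constant $c$. In particular $I_R(s)\ll e^{CR}$ on our disc.

Now let $\operatorname{Re}s=N/2$. Let $\Xi$ be the right side of (10) with the vectors shorter than $e^{-cR}$ omitted. It agrees with (10) on the support of $\mathcal N(R,\cdot)$, and its mean is $O(e^{-cNR/2})$.

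For $N\ge3$, Rogers's formula [Ro] bounds the variance of $\sum_{v\in\mathsf L\setminus0}f(v)$ by $O(\|f\|_2^2)$. So $\Xi$ has variance $O(R)$. Write $\mathcal N=E_R+\mathcal M$ and take $c$ large. Cauchy–Schwarz gives
$$|I_R(s)|\ll1+R^{1/2}\|E_R\|_2\qquad(\operatorname{Re}s=N/2,\ |\operatorname{Im}s|\le\tfrac14).$$

Apply the two-constants theorem on the right half of the disc. For real $s\in(\frac N2,\frac N2+\frac14)$ it gives
$$\log|I_R(s)|\le\varpi(s)\log\big(1+R^{1/2}\|E_R\|_2\big)+(1-\varpi(s))\,CR+O(1).\tag{11}$$
Here $\varpi(s)$ is the harmonic measure of the diameter, and $\varpi(s)\to1$ as $s\downarrow N/2$.

**Step 2: unfolding.** Since $\Gamma_U$ is a lattice in $U$, the group $P$ is the stabiliser of a rational flag $0=V_0\subset\dots\subset V_n=\mathbb R^N$. Use an $o$-orthonormal basis adapted to this flag, and put $N_j=\dim V_j$.

Let $\operatorname{Re}s>N$, and group the vectors of $\mathbb Z^N\cap(V_j\setminus V_{j-1})$ into cosets of $\mathbb Z^N\cap V_{j-1}$. The group $U$ induces every translation of the affine space $v+V_{j-1}$. So averaging over $\Gamma_U\backslash U$ turns counting measure on the coset of $v$ into Lebesgue measure on $v+V_{j-1}$, with the same density.

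For $y=lo$ with $l\in L$, the integral of $|\cdot|_y^{-s}$ over this affine space is a quotient of gamma functions times a constant multiple of
$$\big|\det(l|_{V_{j-1}})\big|\cdot|l^{-1}\bar v|_o^{\,N_{j-1}-s}.$$
Here $\bar v$ is the component of $v$ in the $j$-th block.

We integrate this over $y$ against a radial measure. So we may rotate $\bar v$ onto the line of $e_p$, where $p=N_{j-1}+1$. The expression then becomes
$$|\bar v|_o^{\,p-1-s}\exp\big(H_1(y)+\dots+H_{p-1}(y)+(s-p+1)H_p(y)\big).$$
Write the exponential as $e^{\langle\mu_p(s)+\rho,H(y)\rangle}$. With $u=s/N-\frac12$ and $a_i=i-N/2$, we find
$$\mu_p(s)=\big(a_1-u,\dots,a_{p-1}-u,\ (N-1)u,\ a_p-u,\dots,a_{N-1}-u\big).$$
We use this formula to define $\mu_p$ for all $1\le p\le N$. We have shown that
$$I_R(s)=\sum_{j=1}^nc_j(s)\,\widehat F_R\big(\mu_{N_{j-1}+1}(s)\big).\tag{12}$$
Each $c_j$ is a nonzero meromorphic function independent of $R$. Up to a constant, it is a quotient of gamma functions times an Epstein zeta function of the $j$-th quotient lattice. By continuation, (12) holds for all $s$ away from the poles.

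**Step 3: growth at real points.** For $\mu,Z\in\mathfrak a_L^+$, the standard bounds for positive spherical functions are
$$e^{\langle\mu-\rho_L,Z\rangle}\ll_\mu\varphi^L_\mu(e^Zo)\ll(1+|Z|)^Ce^{\langle\mu-\rho_L,Z\rangle}.$$
So for every real $\mu$, polar coordinates give
$$\lim_{R\to\infty}R^{-1}\log\widehat F_R(\mu)=\max_{w\in W_L}|w\mu+\rho'|=\max_{w\in W_L}|\rho-w\mu|.$$
The last maximum is attained by arranging the entries of $\mu$ in increasing order within each block. Hence, for real $s$, the growth rate of the $j$-th transform in (12) is the maximum of $|\rho-\mu_p(s)|$ over $N_{j-1}<p\le N_j$.

A direct computation gives
$$|\rho-\mu_{p+1}(s)|^2-|\rho-\mu_p(s)|^2=2(s-p).$$
So for $s\in(\frac N2,\frac N2+\frac14)$, the maximum over all $p$ is attained only at $p_0=\lfloor N/2\rfloor+1$. If $s$ also avoids the zeros and poles of the $c_j$, a single term of (12) dominates. Thus
$$\lim_{R\to\infty}R^{-1}\log|I_R(s)|=|\rho-\mu_{p_0}(s)|.$$
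Insert this in (11), and then let $s\downarrow N/2$. Since $\mu_{p_0}(N/2)=\eta_N-\rho$, we obtain (9). ∎
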